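\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\g{\mathfrak g}
\newcommand\eps{\epsilon}
\newcommand\Nsph{\mathcal N_{\mathrm{sph}}}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Brauer loop model of a simply laced root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a Brauer loop model to every simply laced root system, replacing link patterns by maximal sets of orthogonal roots. We prove that its quantum Knizhnik--Zamolodchikov (qKZ) system has a polynomial solution, unique up to normalization. Types $\mathrm A$ and $\mathrm D$ give back the periodic and closed Brauer loop models. Types $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ give new solutions, consisting of $135$, $135$, $2025$ polynomials of degrees $32$, $56$, $112$. The construction is algebraic and the same in all types. At loop weight one the solution is the stationary state of a Markov chain, and its homogeneous limit consists of positive odd integers. The sum of its entries is an analogue of a Pfaffian, and is proportional to the multidegree of the closure of the largest spherical nilpotent orbit.
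\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The Brauer loop model is an integrable model of crossing loops \cite{MNR}. De Gier and Nienhuis \cite{dGN} observed that the entries of its ground state are integers, among them the degree of the commuting variety. Di Francesco and Zinn-Justin \cite{DFZJ} lifted these integers to polynomials, and found recurrence relations for them and a Pfaffian formula for their sum. Di Francesco \cite{DF} did the same on a strip with closed boundaries. Knutson and Zinn-Justin \cite{KZJ1,KZJ2} showed that the periodic polynomials are the multidegrees of the components of a scheme of square-zero matrices, and that at general loop weight these multidegrees solve a qKZ equation.

Ponsaing and Zinn-Justin \cite{PZJ} carried this over to four boundary conditions on the strip. Their guiding principle is that an affine Dynkin diagram determines the model. They obtain the existence of a polynomial solution from the geometry, one boundary condition at a time, and they point out the absence of both an algebraic construction and a general approach.

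All of this work uses strands or matrices, so it is confined to classical types. The equations themselves are not. Cherednik \cite{Che} defined qKZ systems for all affine root systems, and Cohen, Frenk and Wales \cite{CFW} defined a Brauer algebra for every simply laced diagram, acting on sets of orthogonal roots. Green and Xu \cite{GX1,GX2} have developed the analogy between such sets and perfect matchings. One can therefore ask whether the polynomial solution exists for every simply laced root system.

\subsection{Results}
We show that it does. Let $\Phi$ be an irreducible simply laced root system of rank $\ell$. A \emph{frame} is a maximal set of mutually orthogonal roots, each taken up to sign. All frames have the same size $n$, and we set
\[ d:=|\Phi^+|-n. \]
The values are as follows, with $m=\lfloor L/2\rfloor$ and $m'=\lfloor (L-1)/2\rfloor$.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
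\Phi&\mathrm A_{L-1}&\mathrm D_L&\mathrm E_6&\mathrm E_7&\mathrm E_8\\ \hline
\text{number of frames}&(2m'+1)!!&(2m'+1)!!&135&135&2025\\
n&m&2m&4&7&8\\
d&2mm'&4mm'&32&56&112\\ \hline
\end{array}
\]
We use the parameters $A,\eps$ of \cite{PZJ}: the loop weight is $\beta=(A-\eps)/(A-\eps/2)$ and the shift in the qKZ system is $\eps$.

\begin{thm*}
\leavevmode
\begin{enumerate}
\item The Brauer qKZ system of the affine root system of $\Phi$ has a nonzero solution $\Psi=\sum_\pi\psi_\pi\,\pi$, indexed by frames, whose entries are homogeneous polynomials of degree $d$ in the simple roots, $A$ and $\eps$, with integer coefficients. Every polynomial solution is a $\Q(A,\eps)$-multiple of $\Psi$.
\item At $\eps=0$ the vector $\Psi$ is fixed by a commuting family of stochastic transfer matrices. If moreover $A=1$ and all roots are set to $0$, its entries are positive odd integers, proportional to the stationary distribution of the Brauer Markov chain on frames.
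\item At $\eps=0$, with the signs $\sigma_\pi$ of Proposition~\ref{prop:wick},
\[ Z:=\sum_\pi\psi_\pi=\sum_\pi\sigma_\pi\prod_{\gamma\in\Phi^+\setminus\pi}\frac{\gamma^2-A^2}{\gamma}. \]
\item In the simple Lie algebra with root system $\Phi$, the closure of the largest spherical nilpotent orbit has multidegree $\kappa A^\ell Z$, where $\kappa$ is a positive integer.
\end{enumerate}
\end{thm*}

In types $\mathrm A$ and $\mathrm D$ the vector $\Psi$ is the known periodic and closed solution. For the closed model at general loop weight, the algebraic existence proof is new, and so is the relation (4) to an orbit in $\mathfrak{so}_{2L}$. In type $\mathrm E$ all four statements are new. For $\mathrm E_8$ the orbit in (4) is the $128$-dimensional model orbit studied in \cite{AHV}.

Part (1) is proved in Section~\ref{sec:qKZ}. The starting point is the recurrence relation of \cite{DFZJ,DF,PZJ}, which we use as a definition. It prescribes $\Psi$ on a number of hyperplanes, in terms of the solution for the roots orthogonal to a given root. Any generic point of an alcove selects $|\Phi^+|$ of these hyperplanes on which the prescribed values are compatible for reasons of rank two. The values therefore glue to a polynomial. Its degree is smaller than the number of hyperplanes, and this forces all the exchange relations, including the affine one.

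Section~\ref{sec:loop} treats loop weight one and the sum rule, and Section~\ref{sec:geom} the nilpotent orbit. The appendix works out type $\mathrm D_4$, where the theorem reveals a triality symmetry of the closed solution in size $4$.

Two things are not done here. In type $\mathrm E$ we interpret the sum $Z$ geometrically, but not the individual entries. We also do not treat the boundary conditions of \cite{PZJ} with a nontrivial $K$-matrix, or the conjectures made there on the scheme structure.

\subsection{Root systems and alcoves}
For the induction we allow $\Phi$ to be reducible or empty. It spans a Euclidean space $\E$, which we identify with its dual, and $(\alpha,\alpha)=2$ for all roots. Let $Q$ be the root lattice and $W$ the Weyl group. It is convenient to put
\[ \hbar:=2A-\eps,\qquad \delta:=\hbar-2A=-\eps,\qquad\text{so that}\quad\beta=2-2A/\hbar. \]
Our polynomials lie in $S:=\operatorname{Sym}(Q)[A,\hbar]$, a polynomial ring over $\Z$. We also view them as functions of $z\in\E\otimes\C$.

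The \emph{affine roots} are the elements $a=\alpha+k\delta$ of $S$, with $\alpha\in\Phi$ and $k\in\Z$. We write $\bar a=\alpha$ and $(a,b)=(\bar a,\bar b)$. To define alcoves we regard $a$ as the function $x\mapsto\alpha(x)+k$ on $\E$. The point $x$ only serves to label alcoves and has nothing to do with $z$. An \emph{alcove} is a connected component of the complement of the hyperplanes $a=0$. Its \emph{walls} are the affine roots that are positive on it and vanish on one of its facets. For $\Phi$ irreducible, the fundamental alcove $C_0$ has walls $\alpha_1,\dots,\alpha_\ell$ and $\alpha_0=\delta-\theta$, where $\theta$ is the highest root. For any alcove $C$, the set
\[ \Delta(C):=\{a\mid a>0\text{ and }\delta-a>0\text{ on }C\} \]
contains exactly one affine root over each root, and it contains the walls of $C$.

An \emph{isomorphism} of affine root systems is an isomorphism of the lattices $Q\oplus\Z\delta$ that preserves $\delta$, the form and the affine roots. It acts on alcoves, and on $S$ fixing $A$ and $\hbar$. Examples are the reflections $s_a:b\mapsto b-(a,b)a$, which generate the affine Weyl group $W_{\mathrm{aff}}$, and the translations $t_\lambda:b\mapsto b-(\lambda,b)\delta$ by weights $\lambda$, for which $t_\lambda C=C+\lambda$.

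Let $\Phi_a$ be the set of roots orthogonal to $a$. An alcove $C$ determines an alcove $C^a$ of $\Phi_a$, namely the one on which the affine roots of $\Phi_a$ have the same signs as on $C$. Finally, we write
\[ H_a:=\{A+a=0\},\qquad S_a:=S/(A+a). \]
We shall use that any two non-proportional roots belong, after a change of signs, to a simple system.

\section{The quantum Knizhnik--Zamolodchikov equation}\label{sec:qKZ}

\subsection{The Brauer algebra}
Let $V=V(\Phi)$ be the free $\Z$-module with basis the frames. The frames containing $\bar a$ correspond to the frames of $\Phi_a$, so adjoining $\bar a$ gives an injection
\[ \varphi_a:V(\Phi_a)\to V(\Phi). \]
A frame meets every irreducible component of $\Phi$, and $W$ is transitive on the roots of a component. By induction $W$ is transitive on frames. So $n$ and $d$ are well defined for all $\Phi$, and $n(\Phi_a)=n(\Phi)-1$. We have $n\le1$ only for $\Phi=\emptyset,\mathrm A_1,\mathrm A_2$.

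For a root $\alpha$ and a frame $\pi$ put
\[
f_\alpha\pi:=s_\alpha\pi,\qquad
e_\alpha\pi:=\begin{cases}\beta\,\pi&\text{if }\alpha\in\pi,\\
s_\gamma s_\alpha\pi&\text{if }\alpha\notin\pi,\text{ where }\gamma\in\pi,\ (\gamma,\alpha)\ne0.\end{cases}
\]
The frame $s_\gamma s_\alpha\pi$ contains $\alpha$. By \cite[Theorem~3.6]{CFW} it does not depend on $\gamma$, and the operators attached to simple roots satisfy the relations of the Brauer algebra. That is,
\[ f_\alpha^2=1,\qquad e_\alpha f_\alpha=f_\alpha e_\alpha=e_\alpha,\qquad e_\alpha^2=\beta e_\alpha, \]
the operators of orthogonal roots commute, and for $(\alpha,\gamma)=\pm1$
\[ f_\alpha f_\gamma f_\alpha=f_\gamma f_\alpha f_\gamma,\qquad f_\alpha e_\gamma f_\alpha=f_\gamma e_\alpha f_\gamma,\qquad e_\alpha e_\gamma=f_\gamma f_\alpha e_\gamma. \]
The definitions are $W$-equivariant, so these relations hold for all roots. For an affine root we set $e_a=e_{\bar a}$ and $f_a=f_{\bar a}$. The matrix $\hbar e_a$ has entries in $\Z[A,\hbar]$.

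In type $\mathrm A_{L-1}$ a frame is a link pattern, with a root $z_i-z_j$ for each chord. In type $\mathrm D_L$ it is again a link pattern, now with two roots $z_i\pm z_j$ for each chord.

Define
\[ r(u):=(A+u)(\hbar-u),\qquad N_a(u):=(A-u)u+\hbar u\,e_a+\hbar(A-u)f_a, \]
and the $R$-matrices
\[ \check R_a(u):=\frac{f_aN_a(u)}{r(u)},\qquad R_a:=\frac{N_a(a)}{r(a)}. \]
Here $\check R_a(u)$ is the Brauer $R$-matrix as normalized in \cite{PZJ}. Directly from the definitions,
\begin{equation}\label{eq:basic}
N_a(u)\,\varphi_a=r(u)\,\varphi_a,\qquad N_a(0)=r(0)f_a,\qquad R_b\,\varphi_a=\varphi_aR_b\quad\text{if }(a,b)=0.
\end{equation}
As usual \cite[Section~2.1]{PZJ}, the Brauer relations imply unitarity and the Yang--Baxter equation:
\begin{gather*}
R_{-a}R_a=1,\qquad R_aR_b=R_bR_a\quad\text{if }(a,b)=0,\\
R_aR_{a+b}R_b=R_bR_{a+b}R_a\quad\text{if }(a,b)=-1.
\end{gather*}
We also need the following identity, whose version for strands appears in \cite[Section~2.3]{PZJ}.

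\begin{lm}\label{lm:fusion}
If $(a,b)=-1$, then on $H_a$
\[ R_{a+b}R_b\,\varphi_a=\frac{r(-a-b)}{r(b)}\,\varphi_a. \]
\end{lm}
\begin{proof}
Let $c=a+b$, so that $b=A+c$ on $H_a$. Let $\pi$ be a frame containing $\bar a$, and put $\pi'=e_b\pi=f_c\pi$ and $\pi''=f_b\pi=e_c\pi$. Then
\begin{align*}
N_b(b)\pi&=-bc\,\pi+\hbar b\,\pi'-\hbar c\,\pi'',\\
N_c(c)\pi&=(A-c)c\,\pi+\hbar(A-c)\pi'+\hbar c\,\pi'',\\
N_c(c)\pi'&=\hbar(A-c)\pi+(A-c)c\,\pi'+\hbar c\,\pi'',
\end{align*}
and $N_c(c)\pi''=r(c)\pi''$ with $r(c)=b(\hbar-c)$. Hence
\[ N_c(c)N_b(b)\pi=b(A-c)(\hbar^2-c^2)\,\pi=r(c)r(-c)\,\pi.\qedhere \]
\end{proof}

\subsection{The qKZ system}
Write $\tau_a$ for the action of $s_a$ on the coefficients of a vector in $S\otimes V$. The \emph{qKZ system} is
\begin{equation}\label{eq:qKZ}
\check R_a(a)\,\Psi=\tau_a\Psi\qquad\text{for every wall $a$ of }C_0.
\end{equation}

We shall treat all alcoves at once. If $C$ and $C'$ are adjacent across a wall $a$ of $C$, put $M_{C'C}:=R_a$. For arbitrary alcoves, let $M_{C'C}$ be the product of these matrices along a gallery from $C$ to $C'$. By unitarity and the Yang--Baxter equation it does not depend on the gallery. Let $w\cdot{}$ denote the action of an isomorphism $w$ on both factors of $S\otimes V$, so that $s_a\cdot\Psi=f_a\tau_a\Psi$. Then $\Psi$ solves \eqref{eq:qKZ} if and only if the family $\Psi_{wC_0}:=w\cdot\Psi$, $w\in W_{\mathrm{aff}}$, satisfies $\Psi_{C'}=M_{C'C}\Psi_C$ for all $C,C'$.

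\subsection{Solution}

\subsubsection{Recurrence relations}
For $a\in\Delta(C)$ define
\begin{gather*}
\Sigma(C,a):=\{b\mid (a,b)=-1,\ b>0\text{ and }\delta-a-b>0\text{ on }C\},\\
p_{C,a}:=\prod_{b\in\Sigma(C,a)}(A+b).
\end{gather*}
The set $\Sigma(C,a)$ splits into pairs $\{b,b^*\}$, where $b^*=\delta-a-b$. Since $\delta=\hbar-2A$, we have
\begin{equation}\label{eq:pair}
(A+b)(A+b^*)=r(b)\qquad\text{on }H_a.
\end{equation}
This identity is what ties the shift $\delta$ to the loop weight.

If $a$ is a wall of $C$, then
\begin{equation}\label{eq:wallset}
\Sigma(C,a)=\{b\in\Delta(C)\mid(a,b)=-1\}.
\end{equation}
Indeed, if $b$ belongs to the right-hand side and $a+b-\delta>0$ on $C$, then the wall $a=(a+b-\delta)+(\delta-b)$ is a sum of two positive affine roots, which is impossible. So for a wall,
\begin{equation}\label{eq:deg}
\deg p_{C,a}=|\Phi^+|-|\Phi_a^+|-1=d(\Phi)-d(\Phi_a).
\end{equation}

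\begin{thm}\label{thm:main}
One can attach to every simply laced $\Phi$ and every alcove $C$ a vector $\Psi_C=\Psi^\Phi_C\in S\otimes V$, homogeneous of degree $d$, with $\Psi^\emptyset=1$, such that:
\begin{itemize}
\item[(E)] $\Psi_{C'}=M_{C'C}\Psi_C$ for all alcoves $C,C'$;
\item[(I)] $\Psi_{wC}=w\cdot\Psi_C$ for every isomorphism $w$ of affine root systems;
\item[(R)] $\Psi_C=p_{C,a}\,\varphi_a\Psi^{\Phi_a}_{C^a}$ on $H_a$, for every wall $a$ of $C$.
\end{itemize}
In particular $\Psi:=\Psi_{C_0}$ is a nonzero solution of \eqref{eq:qKZ}.
\end{thm}

The proof is by induction on $n$, and takes up the rest of this paragraph and the next three.

For $\mathrm A_1$ let $\Psi_C$ be the unique frame; then (E) follows from \eqref{eq:basic}. For $\mathrm A_2$, let $a,b,c$ be the walls of $C$ and $\pi_a,\pi_b,\pi_c$ the corresponding frames, and put
\[ \Psi_C=(A+b)(A+c)\,\pi_a+(A+a)(A+c)\,\pi_b+(A+a)(A+b)\,\pi_c. \]
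Properties (I) and (R) are clear. Here $\hbar=2A+a+b+c$. The components of $\check R_a(a)\Psi_C=\tau_a\Psi_C$ on $\pi_b$ and on $\pi_a$ reduce to the identities
\begin{align*}
\hbar(A+c)+a(A+b)&=(\hbar-a)(A+a+c),\\
(A+b)(A+c)+\hbar a&=(A+a+b)(A+a+c),
\end{align*}
and the component on $\pi_c$ is symmetric to the first. This proves (E).

We now assume that $n\ge2$ and that the theorem holds for smaller $n$.

\subsubsection{The value on one hyperplane}
Fix an affine root $a$. The alcoves with $a\in\Delta(C)$ fill the strip $0<a(x)<1$. A minimal gallery between two of them stays in the strip, so it only crosses affine roots $b$ with $\bar b\ne\pm\bar a$. Therefore $M_{C'C}$ and its inverse are defined at the generic point of $H_a$.

\begin{lm}\label{lm:one}
There is a unique family of vectors $X^a_C\in S_a\otimes V$, indexed by the alcoves with $a\in\Delta(C)$, such that $X^a_{C'}=M_{C'C}X^a_C$ and
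\begin{equation}\label{eq:X}
X^a_C=p_{C,a}\,\varphi_a\Psi^{\Phi_a}_{C^a}\qquad\text{whenever $a$ is a wall of }C.
\end{equation}
These vectors are homogeneous of degree $d$, and $X^{wa}_{wC}=w\cdot X^a_C$ for every isomorphism $w$.
\end{lm}
\begin{proof}
We first check that the vectors \eqref{eq:X} for different alcoves are related by $M$. The alcoves with wall $a$ correspond to the facets that tile the hyperplane $a=0$. So it is enough to compare two such alcoves $C_1,C_2$ that share a face of codimension two lying in this hyperplane. The affine roots that vanish on the face form a system of type $\mathrm A_1\times\mathrm A_1$ or $\mathrm A_2$.

In the first case $C_2$ is obtained from $C_1$ by crossing a wall $b$ orthogonal to $a$. The set $\Sigma$ does not change, and the claim follows from \eqref{eq:basic} and from (E) for $\Phi_a$.

In the second case $C_1$ has a wall $b$ with $(a,b)=-1$, and $C_2$ is reached by crossing $b$ and then $a+b$. We have $C_2^a=C_1^a$. The set $\Sigma(C_2,a)$ is obtained from $\Sigma(C_1,a)$ by replacing the pair containing $b$ with the pair containing $-a-b$. By \eqref{eq:pair}, $p_{C_2,a}/p_{C_1,a}=r(-a-b)/r(b)$ on $H_a$, and the claim is Lemma~\ref{lm:fusion}.

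So the family exists and is unique, with entries in the fraction field of $S_a$. Its degree is $d$ by \eqref{eq:deg}, and equivariance follows from uniqueness and from (I) for $\Phi_a$.

It remains to show that there are no denominators. We prove that $X^a_C\in p_{C,a}\,S_a\otimes V$, by induction on the height of $a$ with respect to the walls of $C$. For a wall this is \eqref{eq:X}. Otherwise, choose a wall $c$ of $C$ with $(a,c)>0$. Since $a$ and $c$ are distinct elements of $\Delta(C)$, we have $(a,c)=1$. The alcove $C'=s_cC$ lies in the strip, and the height of $a$ with respect to $C'$ is smaller by one. Let $b=-c$. Then $\Sigma(C',a)=\Sigma(C,a)\sqcup\{b,b^*\}$, so $p_{C',a}=r(b)\,p_{C,a}$ on $H_a$. This factor cancels the denominator in $X^a_C=r(b)^{-1}N_b(b)X^a_{C'}$.
\end{proof}

\subsubsection{The values on two hyperplanes}

\begin{lm}\label{lm:two}
Let $a,b\in\Delta(C)$ with $\bar a\ne\pm\bar b$. If $(a,b)=-1$, assume that $a+b\in\Delta(C)$. Then $X^a_C=X^b_C$ on $H_a\cap H_b$.
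\end{lm}
\begin{proof}
The affine roots $c$ with $\bar c$ in the span of $\bar a$ and $\bar b$ form a system of type $\hat{\mathrm A}_1\times\hat{\mathrm A}_1$ or $\hat{\mathrm A}_2$. Let $D\subset\E$ be the region cut out by their hyperplanes that contains $C$. A minimal gallery between two alcoves in $D$ crosses none of these hyperplanes. Its matrix $M$ is therefore defined and invertible at the generic point of $H_a\cap H_b$, and it transports both $X^a$ and $X^b$. So we may replace $C$ by any alcove in $D$. In particular we may assume that two given non-parallel walls of $D$ are walls of $C$: take the alcove in $D$ next to a generic point of their intersection.

\emph{Case $(a,b)=-1$.} The walls of $D$ are $a$, $b$ and $\delta-a-b$. Take $C$ with walls $a$ and $b$. Then $A+b$ divides $p_{C,a}$ and $A+a$ divides $p_{C,b}$, so both sides vanish.

\emph{Case $(a,b)=0$.} Again take $C$ with walls $a$ and $b$. Then $b$ is a wall of $C^a$. By (R) for $\Phi_a$ and by \eqref{eq:wallset}, on $H_a\cap H_b$ we have
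\[ X^a_C=\prod_c(A+c)\ \varphi_a\varphi_b\,\Psi^{\Phi_a\cap\Phi_b}_{(C^a)^b}. \]
The product runs over the $c\in\Delta(C)$ for which $\big((c,a),(c,b)\big)$ is one of
\[ (-1,0),\quad(0,-1),\quad(-1,-1),\quad(-1,1). \]
Exchanging $a$ and $b$ only replaces $(-1,1)$ by $(1,-1)$. Since $a$ and $b$ are walls, the map $c\mapsto s_as_bc=c+a-b$ is a bijection between the elements of $\Delta(C)$ of these two kinds. As $a=b$ on $H_a\cap H_b$, the two products agree.

\emph{Case $(a,b)=1$.} By symmetry we may assume that $c=b-a$ is positive on $C$. The walls of $D$ are $a$, $c$ and $\delta-b$. Take $C$ with walls $a$ and $c$. Since $b=s_ca$, Lemma~\ref{lm:one} gives
\[ R_cX^b_C=X^b_{s_cC}=f_c\tau_cX^a_C. \]
On $H_a\cap H_b$ we have $c=0$. There $\tau_c$ is the identity, and $R_c=f_c$ by \eqref{eq:basic}.
\end{proof}

\subsubsection{Interpolation}

\begin{lm}\label{lm:glue}
Let $\Gamma$ be a set of affine roots for which the $\bar a$ are pairwise non-proportional. Let $g_a\in S_a$, $a\in\Gamma$, be homogeneous of degree $d$, with $g_a=g_b$ on $H_a\cap H_b$. Then there is a homogeneous $g\in S$ of degree $d$ that restricts to $g_a$ on each $H_a$.
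\end{lm}
\begin{proof}
For distinct $a,b\in\Gamma$, the roots $\bar a,\bar b$ are part of a basis of $Q$. Hence $S_a$ and $S/(A+a,A+b)$ are polynomial rings over $\Z$, and $A+b$ is prime in $S_a$. These primes are pairwise non-associate. Indeed, suppose that $(A+b)\pm(A+c)=k(A+a)$, and compare coefficients of $A$ in the coordinates given by $Q$, $\delta$ and $A$. We get either $b=c$ or $b+c=2a$, and the latter forces $\bar a=\bar b=\bar c$.

Now add the elements of $\Gamma$ one at a time. Suppose that $g$ has the right restriction for all $b$ in a subset $\Gamma'$, and let $a\notin\Gamma'$. In $S_a$ the difference $g_a-g$ is divisible by each $A+b$, $b\in\Gamma'$, so it equals $h\prod_{b\in\Gamma'}(A+b)$ for some homogeneous $h$. Lift $h$ to a homogeneous element of $S$ and add this product to $g$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Call $x\in\E$ generic if $\alpha(x)\notin\frac12\Z$ for all $\alpha\in\Phi$. Let $C$ be the alcove containing $x$, and put
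\[ \Gamma_x:=\{a\mid 0<a(x)<\tfrac12\}\subset\Delta(C). \]
This set has one element over each pair $\pm\alpha$, so $|\Gamma_x|=|\Phi^+|$. Any two of its elements satisfy the hypothesis of Lemma~\ref{lm:two}, because $(a+b)(x)<1$. By Lemma~\ref{lm:glue} there is a homogeneous vector $\Psi_x\in S\otimes V$ of degree $d$ with
\[ \Psi_x=X^a_C\quad\text{on }H_a,\qquad a\in\Gamma_x. \]
It is unique, because $d<|\Phi^+|$.

We claim that $\Psi_x$ depends only on $C$. Two generic points of $C$ are joined by a path in $C$ that crosses the hyperplanes $a(x)=\frac12$ one at a time. At each crossing $\Gamma_x$ changes only by the exchange of $a$ and $\delta-a$. So the vectors on the two sides agree on $|\Phi^+|-1$ distinct hyperplanes. Since $n\ge2$, this number exceeds $d$, and the vectors are equal. We write $\Psi_C$ for their common value. Property (I) follows from the equivariance of the $X^a_C$.

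Let $a$ be a wall of $C$, and let $C'=s_aC$. Choose $x\in C$ and $x'\in C'$ close to a general point of the common facet. Then $a\in\Gamma_x$, which proves (R), and $\Gamma_x\setminus\{a\}=\Gamma_{x'}\setminus\{-a\}$. To prove (E) we must show that
\[ F:=r(a)\Psi_{C'}-N_a(a)\Psi_C \]
is zero. It vanishes on the following hyperplanes:
\begin{itemize}
\item on $H_b$ for $b\in\Gamma_x\setminus\{a\}$, because $X^b_{C'}=R_aX^b_C$;
\item on $H_a$, by (R) and \eqref{eq:basic}, because $r(-A)=0$;
\item on $a=0$, by \eqref{eq:basic}, because there $\Psi_{C'}=f_a\tau_a\Psi_C=f_a\Psi_C$.
\end{itemize}
These are $|\Phi^+|+1$ distinct hyperplanes, while $F$ has degree $d+2\le|\Phi^+|$. Hence $F=0$.
\end{proof}

\subsubsection{Uniqueness}

\begin{thm}\label{thm:unique}
Let $K=\Q(A,\hbar)$. Every solution of \eqref{eq:qKZ} whose entries are polynomials in $z$ over $K$ is a $K$-multiple of $\Psi$.
\end{thm}
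\begin{proof}
We use induction on $n$, the empty root system being trivial. Let $(\Psi'_C)$ be the family attached to a solution, and fix a wall $a$ of $C_0$.

\emph{If $\Psi'_{C_0}$ vanishes on $H_a$, then $\Psi'=0$.} Let $C$ be an alcove on which $a>0$. The affine roots parallel to $a$ that are crossed by a minimal gallery from $C_0$ to $C$ are of the form $k\delta-a$ with $k\ge1$, and $r(k\delta+A)\ne0$ in $K$. So $M_{CC_0}$ is defined at the generic point of $H_a$, and $\Psi'_C$ vanishes on $H_a$. Taking $C=C_0+k\bar a$, we find that $\Psi'_{C_0}$ vanishes on $H_{a+2k\delta}$ for all $k\ge0$. These are infinitely many distinct hyperplanes.

\emph{The restriction of $\Psi'_{C_0}$ to $H_a$ is a multiple of that of $\Psi$.} Let $C$ be any alcove with wall $a$. The exchange relation gives $N_a(-A)\Psi'_C=0$ on $H_a$. On the cokernel of $\varphi_a$, the operator $N_a(-A)$ acts as $2A(\hbar f_a-A)$, which is invertible. Hence
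\[ \Psi'_C=p_{C,a}\,\varphi_aY_C\qquad\text{on }H_a, \]
where $Y_C$ is a rational function on $H_a$ whose denominator divides $p_{C,a}$. By the two cases in the first part of the proof of Lemma~\ref{lm:one}, $Y_C$ depends only on $C^a$, and the $Y_C$ satisfy (E) for $\Phi_a$. Moreover $Y_{wC}=w\cdot Y_C$ for all $w\in W_{\mathrm{aff}}$ that fix $a$.

Let $b\in\Sigma(C,a)$ and $\lambda=2\bar b+\bar a$. Then $(\lambda,a)=0$ and $(\lambda,b)=3$. The vector $t_\lambda\cdot Y_C$ is obtained from $Y_C$ by applying matrices $R_c$ with $\bar c\in\Phi_a$. These matrices and their inverses have no poles parallel to the hyperplane $A+b=0$ of $H_a$. Indeed that hyperplane is normal to $\lambda$, and $\lambda$ is not proportional to a root since $(\lambda,\lambda)=6$. So a pole of $Y_C$ along $A+b=0$ would give poles along infinitely many translates of it. Therefore $Y_C$ is a polynomial.

If $\mu\in Q$ is orthogonal to $a$ and to $\Phi_a$, then $(t_\mu C)^a=C^a$. So $Y_C$ is periodic, hence constant, in the direction $\mu$. Thus $Y$ is a polynomial in the roots of $\Phi_a$ alone, and it solves the qKZ system of $\Phi_a$. By induction $Y=k\Psi^{\Phi_a}$ with $k\in K$. By (R), $\Psi'-k\Psi$ vanishes on $H_a$, so it is zero.
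\end{proof}

\begin{remark}
In type $\mathrm A_{L-1}$, property (I) for the rotation of the affine diagram is the rotation equation of the periodic model. In type $\mathrm D_L$, the maps $z_L\mapsto-z_L$ and $z_1\mapsto-z_1-\eps$ are automorphisms that fix $C_0$ and every frame, and (I) for them gives the two boundary equations of the closed model. Conversely, conjugating the first and last bulk equations of the closed model by these maps gives the two remaining equations of type $\hat{\mathrm D}_L$. So by Theorem~\ref{thm:unique}, $\Psi$ is proportional in these types to the vectors $(\psi^{\mathrm p}_\pi)$ and $(\psi^{\mathrm c}_\pi)$ of \cite{PZJ}.
\end{remark}

\subsection{The specialization $\eps=2A$}
From now on we write $\Psi=\sum_\pi\psi_\pi\,\pi$. At $\hbar=0$ every entry factorizes, as was found for strands in \cite{PZJ}.

\begin{prop}\label{prop:wick}
There are signs $\sigma_\pi=\pm1$ such that
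\[ \psi_\pi\big|_{\hbar=0}=\sigma_\pi\prod_{\gamma\in\Phi^+\setminus\pi}(A+\gamma). \]
They are determined by $\sigma_\emptyset=1$ and by the following rules, in which $\alpha$ is a simple root and $k_\alpha$ is the number of $\gamma\in\Phi^+$ with $(\gamma,\alpha)=-1$:
\begin{equation}\label{eq:signs}
\sigma_{s_\alpha\pi}=-\sigma_\pi\quad\text{if }\alpha\notin\pi,\qquad
\sigma_\pi=(-1)^{k_\alpha}\sigma_{\pi\setminus\alpha}\quad\text{if }\alpha\in\pi.
\end{equation}
Here $\sigma_{\pi\setminus\alpha}$ refers to $\Phi_\alpha$ with the induced positive system.
\end{prop}
\begin{proof}
At $\hbar=0$ the matrix $R_b$ is diagonal. It acts by $1$ on the frames containing $\bar b$ and by $(b-A)/(b+A)$ on the others. By (E) and (R), at $\hbar=0$ the restriction of $\Psi$ to $H_\gamma$, $\gamma\in\Phi^+$, is therefore supported on the frames containing $\gamma$. So $\psi_\pi|_{\hbar=0}$ is divisible by the stated product. The product has degree $d$, so the quotient $\sigma_\pi$ is an integer.

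The first rule in \eqref{eq:signs} is the exchange relation at $\hbar=0$. For the second, note that each pair in $\Sigma(C_0,\alpha)$ contains exactly one $\gamma\in\Phi^+$, so that
\begin{equation}\label{eq:pfinite}
p_{C_0,\alpha}=\prod_{\gamma\in\Phi^+,\ (\gamma,\alpha)=-1}r(\gamma)\qquad\text{on }H_\alpha.
\end{equation}
At $\hbar=0$ we have $r(\gamma)=-(A+\gamma)(A+\gamma+\alpha)$ on $H_\alpha$, and the second rule follows from (R). Since $W$ is transitive on frames, the two rules give $\sigma_\pi=\pm1$ by induction.
\end{proof}

\section{The Brauer loop model}\label{sec:loop}
In this section and the next we set $\eps=0$. Then $\delta=0$, $\hbar=2A$ and $\beta=1$, and the operators $e_a$ and $f_a$ send frames to frames.

\subsection{Transfer matrices and Hamiltonian}
Let $\Phi$ be irreducible. For a weight $\lambda$ define
\[ T_\lambda:=M_{C_0-\lambda,\,C_0}. \]
Translations act trivially on polynomials when $\delta=0$. Hence $T_\lambda T_\mu=T_{\lambda+\mu}$, and (E) and (I) give
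\[ T_\lambda\Psi=\Psi. \]
If $\lambda$ is dominant, $T_\lambda$ is a product of matrices $R_\alpha$, $\alpha\in\Phi^+$, in which $R_\alpha$ occurs $(\lambda,\alpha)$ times. In the region where $0<\alpha(z)<A$ for all $\alpha\in\Phi^+$, each $R_\alpha$ is a convex combination of $1$, $e_\alpha$, $f_\alpha$ with positive coefficients. So $T_\lambda$ is stochastic there, and it is irreducible if $\lambda$ is regular.

Let $m_0,\dots,m_\ell$ be the marks of the affine Dynkin diagram, defined by $m_0=1$ and $\sum m_i\bar\alpha_i=0$. The \emph{Brauer Markov chain} on frames applies $e_{\alpha_i}$ at rate $2m_i$ and $f_{\alpha_i}$ at rate $m_i$. Its Hamiltonian is
\[ \mathcal H:=\sum_{i=0}^\ell m_ih_i,\qquad h_i:=3-2e_{\alpha_i}-f_{\alpha_i}. \]
In type $\mathrm A$ this is the chain of \cite{dGN}. It is irreducible, since $W$ is transitive on frames.

\begin{prop}\label{prop:ham}
At $z=0$ we have $\mathcal H\,\Psi(0)=0$.
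\end{prop}
\begin{proof}
We have $\check R_{\alpha_i}(u)=1-uh_i/(2A)+O(u^2)$. The terms of \eqref{eq:qKZ} that are linear in $z$ therefore give $h_i\Psi(0)=2A\,(\partial_{\bar\alpha_i}\Psi)(0)$, where $\partial_v$ is the derivative in the direction $v$. Multiply by $m_i$ and sum over $i$.
\end{proof}

\subsection{Sum rule}
For any $\Phi$ let $Z=Z^\Phi:=\sum_\pi\psi_\pi$. The columns of each $R_a$ sum to $1$. So $Z$ is the sum of the entries of $\Psi_C$ for every $C$, and it is $W$-invariant. From (R) and \eqref{eq:wallset} we get, for every root $\alpha$,
\begin{equation}\label{eq:recZ}
Z=Z^{\Phi_\alpha}\prod_{\gamma\in\Phi,\ (\gamma,\alpha)=-1}(A+\gamma)\qquad\text{on }H_\alpha.
\end{equation}
Since $d<|\Phi|$ for $\Phi\neq\emptyset$, these relations determine $Z$. In particular $Z$ is the product of the sum rules of the irreducible components.

\begin{thm}\label{thm:sum}
We have
\[ Z=\sum_\pi\sigma_\pi\prod_{\gamma\in\Phi^+\setminus\pi}\frac{\gamma^2-A^2}{\gamma}. \]
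\end{thm}
\begin{proof}
Call the right-hand side $Z'$. By the first rule in \eqref{eq:signs}, a simple reflection $s_\alpha$ sends the term of $\pi$ to the term of $s_\alpha\pi$. So $Z'$ is $W$-invariant. Then $Z'\prod_{\gamma>0}\gamma$ is an anti-invariant polynomial, and $Z'$ is a polynomial of degree $d$.

Let $\alpha$ be simple. On $H_\alpha$ only the frames containing $\alpha$ contribute. The positive roots with inner product $\pm1$ with $\alpha$ form $k_\alpha$ pairs $\{\gamma,\gamma+\alpha\}$, and each pair gives the factor
\[ \frac{\gamma^2-A^2}{\gamma}\cdot\frac{(\gamma-A)^2-A^2}{\gamma-A}=-r(\gamma). \]
By the second rule in \eqref{eq:signs} and by \eqref{eq:pfinite}, $Z'$ satisfies \eqref{eq:recZ} for simple $\alpha$. By invariance it does so for all $\alpha$, and $Z'=Z$ follows by induction.
\end{proof}

Up to the common factor $\prod_{\gamma>0}(\gamma^2-A^2)/\gamma$, the formula is
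\[ \sum_\pi\sigma_\pi\prod_{\gamma\in\pi}\frac{\gamma}{\gamma^2-A^2}, \]
where the roots of $\pi$ are taken positive. In types $\mathrm A$ and $\mathrm D$ this is the Pfaffian of \cite{DFZJ} and \cite{DF}, up to normalization. In type $\mathrm E_8$ it is a signed sum over the $2025$ orthogonal bases made of positive roots.

\section{From the loop model to nilpotent orbits}\label{sec:geom}

\subsection{Spherical orbits}
Let $\g$ be the complex semisimple Lie algebra with root system $\Phi$, let $G$ be its adjoint group, and let $T\subset B$ be a maximal torus and a Borel subgroup. An orbit is \emph{spherical} if $B$ has a dense orbit in it, and then $B$ has finitely many orbits in it \cite{Br1}. Panyushev \cite{Pan} proved that the orbit of a nilpotent element $x$ is spherical if and only if $(\ad x)^4=0$. So the union of the spherical nilpotent orbits is the closed cone
\[ \Nsph(\g)=\{x\in\g\mid(\ad x)^4=0\}, \]
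which we take with its reduced structure. By the classification in \cite{Pan,McG} it is the closure of a single orbit:
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\g&\mathfrak{sl}_L&\mathfrak{so}_{2L}&\mathrm E_6&\mathrm E_7&\mathrm E_8\\ \hline
\text{orbit}&(2^m,1^{L-2m})&(3,2^{2m-2},1^{2L-4m+1})&3\mathrm A_1&4\mathrm A_1&4\mathrm A_1\\
\text{dimension}&\binom L2+m&L(L-1)+2m&40&70&128\\ \hline
\end{array}
\]
Here again $m=\lfloor L/2\rfloor$. In each case, and hence for products as well,
\begin{equation}\label{eq:dim}
\dim\Nsph(\g)=|\Phi^+|+n.
\end{equation}

We take multidegrees with respect to $T\times\C^\times$, where $\C^\times$ acts by scaling. The root space $\g_\gamma$ has weight $A+\gamma$, and the Cartan subalgebra has weight $A$. By \eqref{eq:dim}, $\mdeg\Nsph(\g)$ is a $W$-invariant polynomial of degree $\ell+d$.

\subsection{Geometry of the recurrence relation}
The following theorem extends the sum rule of \cite{KZJ1} for square-zero matrices.

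\begin{thm}\label{thm:orbit}
There is a positive integer $\kappa$ such that $\mdeg\Nsph(\g)=\kappa A^\ell Z$.
\end{thm}
\begin{proof}
We use induction on the rank. Both sides are multiplicative, so we may assume that $\g$ is simple.

\emph{The slice.} Let $\alpha=-\theta$ be the lowest root, and let $x_{\pm\alpha}$ be root vectors. Grade $\g=\bigoplus_{j=-2}^2\g(j)$ by the inner product with $\alpha$. The Slodowy slice to the minimal nilpotent orbit at $x_\alpha$ is
\[ \mathcal S=x_\alpha+\big(\g^\natural\oplus\g(-1)\oplus\C x_{-\alpha}\big),\qquad
\g^\natural=\ker\alpha\oplus\bigoplus_{\gamma\in\Phi_\alpha}\g_\gamma. \]
It is transverse to all orbits that it meets. Let $\mathcal Y=\Nsph(\g)\cap\mathcal S$. The minimal orbit has dimension $\dim\g(-1)+2$, and $\dim\g(-1)=|\Phi^+|-|\Phi_\alpha^+|-1$. So by \eqref{eq:dim}, $\mathcal Y$ has pure dimension $|\Phi^+_\alpha|+n-1$. This is also the dimension of
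\[ \mathcal N^\natural:=\Nsph([\g^\natural,\g^\natural])\subset\g^\natural. \]

The subtorus $T'\subset T\times\C^\times$ defined by $A+\alpha=0$ fixes $x_\alpha$ and preserves $\mathcal S$. It contains a one-parameter subgroup that acts on the three summands with weights $2,3,4$. By transversality, the restriction of $\mdeg\Nsph(\g)$ to $H_\alpha$ is the multidegree of $\mathcal Y$ in $\mathcal S$. We compute it using the projection $\pr:\mathcal Y\to\g^\natural$.

\emph{The projection is finite.} As the weights are positive, it suffices to show that $\pr^{-1}(0)=\{x_\alpha\}$. Let $x_\alpha+y+c\,x_{-\alpha}\in\mathcal Y$ with $y\in\g(-1)$. A nilpotent element is isotropic for the Killing form, so $c=0$. The possible $y$ form a closed $T'$-stable cone. If this cone is not zero, it contains a $T'$-eigenvector, which is a root vector $x_\gamma$ with $(\gamma,\alpha)=-1$. But $x_\alpha+x_\gamma$ is a regular nilpotent element of a subalgebra $\mathfrak{sl}_3$, so $(\ad(x_\alpha+x_\gamma))^4\ne0$. Hence $y=0$.

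\emph{Its image lies in $\mathcal N^\natural$.} Let $G^\natural$ be the connected subgroup with Lie algebra $\g^\natural$, let $B^\natural=B\cap G^\natural$, and let $U\subset B$ be the subgroup with Lie algebra $\g(-1)\oplus\g(-2)$. By \cite[Lemma~2.1]{GG}, the action map
\[ U\times\mathcal S\to x_\alpha+\g(\le1) \]
is an isomorphism. An element of $B$ that carries one point of $x_\alpha+\g(\le1)$ to another lies in the kernel of the character $\alpha$, and $U\rtimes B^\natural$ has finite index in this kernel. Since $B$ has finitely many orbits in $\Nsph(\g)$, it follows that $B^\natural$ has finitely many orbits in $\mathcal Y$, and hence in $\pr(\mathcal Y)$. A cone with finitely many $G^\natural$-orbits consists of nilpotent elements of $[\g^\natural,\g^\natural]$. So $\pr(\mathcal Y)$ is a union of spherical nilpotent orbits.

\emph{Multidegree equality.} The variety $\mathcal N^\natural$ is irreducible of the same dimension as $\mathcal Y$. So $\pr_*[\mathcal Y]=k[\mathcal N^\natural]$ for some integer $k\ge1$. The equivariant multiplicity of a cone at its vertex is its multidegree divided by the product of the ambient weights, and it is compatible with proper pushforward \cite[Section~4]{Br2}. The weight of $x_{-\alpha}$ on $T'$ is $2A$. Therefore, on $H_\alpha$,
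\[ \mdeg\Nsph(\g)=2kA\prod_{(\gamma,\alpha)=-1}(A+\gamma)\ \mdeg_{\g^\natural}\mathcal N^\natural. \]
By induction the last factor is $\kappa'A^{\ell-1}Z^{\Phi_\alpha}$. Put $\kappa=2k\kappa'$. By \eqref{eq:recZ}, the $W$-invariant polynomial $\mdeg\Nsph(\g)-\kappa A^\ell Z$ vanishes on $H_\alpha$, hence on $H_\gamma$ for all $\gamma\in\Phi$. Its degree $\ell+d$ is less than $|\Phi|$, so it is zero.
\end{proof}

\subsection{Conclusion}
It remains to prove the last assertion in part (2) of the theorem in the introduction.

\begin{cor}\label{cor:pos}
Let $\Phi$ be irreducible. At $z=0$, $A=1$, $\eps=0$, the entries $\psi_\pi$ are positive odd integers, and $(\psi_\pi/Z)$ is the stationary distribution of the Brauer Markov chain. The degree of $\Nsph(\g)$ is $\kappa Z$.
\end{cor}
\begin{proof}
The entries are integers by Theorem~\ref{thm:main}. Since $\hbar=2$, Proposition~\ref{prop:wick} gives $\psi_\pi\equiv\sigma_\pi\pmod2$. By Proposition~\ref{prop:ham} and the irreducibility of the chain, $\Psi(0)$ is a multiple of the stationary distribution, which is strictly positive. The multiple is $Z$. It is positive because, by Theorem~\ref{thm:orbit}, $\kappa Z$ is the degree of a nonempty cone.
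\end{proof}

In types $\mathrm A$ and $\mathrm D$ each $\psi_\pi$ is, up to a common factor, the multidegree of a variety \cite{KZJ2,PZJ}. We do not know whether such varieties exist in type $\mathrm E$. If they do, Theorem~\ref{thm:main} gives their multidegrees.

\appendix
\section{Small size example: type $\mathrm D_4$}
Let $\alpha_2$ be the central node of the affine diagram and $\alpha_0,\alpha_1,\alpha_3,\alpha_4$ the outer nodes. There are three frames:
\begin{itemize}
\item $\pi_0$ consists of the four outer roots $\bar\alpha_i$;
\item $\pi_1$ contains $\alpha_2$;
\item $\pi_2$ consists of the four roots $\alpha_2+\bar\alpha_i$ with $i$ outer.
\end{itemize}
As closed link patterns they are $2143$, $4321$ and $3412$. Each is fixed by all automorphisms of the affine diagram. So by (I), each of the three polynomials is symmetric in $\alpha_0,\alpha_1,\alpha_3,\alpha_4$. Only a subgroup of order $8$ of this symmetric group is visible on the strip.

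We compute $\psi_{\pi_2}$. It vanishes on the five hyperplanes $H_{\alpha_i}$, so
\[ \psi_{\pi_2}=P\,\prod_{i=0}^4(A+\alpha_i) \]
with $P$ cubic. Put $v=A+\alpha_2$, and $w_i=A+\alpha_2+\alpha_i$ for $i$ outer. For $a=\alpha_1+\alpha_2$, the proof of Lemma~\ref{lm:one} gives $X^a_{C_0}=p_{C_0,a}\,N_{\alpha_1}(-\alpha_1)\,\pi_2$. Taking the coefficient of $\pi_2$,
\[ P\big|_{w_1=0}=(w_0+w_3-v)(w_0+w_4-v)(w_3+w_4-v). \]
This and the three analogous restrictions determine $P$. If $E_k$ denotes the $k$th elementary symmetric polynomial in $w_0,w_1,w_3,w_4$, then
\[ P=(E_1-v)E_2-v(E_1-v)^2-E_3. \]
At $z=0$ this is $5A^3-6A^2\eps+2A\eps^2$, in agreement with the cubic factor of $\psi^{\mathrm c}_{3412}$ in \cite[Appendix~A]{PZJ}. The integers of Corollary~\ref{cor:pos} are $(\psi_{\pi_0},\psi_{\pi_1},\psi_{\pi_2})=(23,11,5)$.

\end{document}
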